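\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BU}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\begin{document}

\title{\bf Blow up sets for a quasilinear reaction-diffusion equation with weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study where the nonnegative solutions to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad 1<p<m,\quad \sigma\ge0,
$$
blow up, in any dimension and without symmetry assumptions. For $\sigma$ large, \emph{no solution has a blow up point}: all solutions obey the universal bound $u\le C(t^{-\alpha}+|x|^{(\sigma+2)/(m-p)})$, where $\alpha$ is the self-similar exponent, and every compactly supported solution attains this spatial growth at its blow up time. For $\sigma$ small, every compactly supported solution blows up at every point with the self-similar rate. In the same range, which includes the classical equation $\sigma=0$, we find \emph{all the blow up sets} produced by bounded initial data: they are exactly the complements of the open convex sets. No other set can occur, for any value of $\sigma$.
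\end{abstract}

\section{Introduction}

This paper is concerned with the location of the singularities of nonnegative solutions to
\begin{equation}\label{eq}
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad (x,t)\in\R^N\times(0,T),
\end{equation}
where $N\ge1$, $1<p<m$ and $\sigma\ge0$. The equation is invariant under the scaling
\begin{equation}\label{scal}
u\mapsto\lambda^{\alpha}u(\lambda^{-\beta}x,\lambda t),\qquad
\alpha=\frac{\sigma+2}{2(p-1)+\sigma(m-1)},\quad
\beta=\frac{m-p}{2(p-1)+\sigma(m-1)}.
\end{equation}

For $\sigma=0$, the range $1<p<m$ is classically associated with blow up in the whole space \cite[Chapter IV]{S4}; see \cite{LS} for data which do not decay. Iagar and S\'anchez \cite{IS} discovered that the weight changes this picture. In dimension one they constructed compactly supported self-similar solutions $(T-t)^{-\alpha}f(|x|(T-t)^{\beta})$ which blow up everywhere if $\sigma$ is small. For $\sigma$ large they found others which converge to $C|x|^{(\sigma+2)/(m-p)}$ as $t\to T$, and hence blow up only at space infinity in the sense of \cite{La,GU}. Radial profiles in higher dimensions were studied in \cite{ILS1}. The Cauchy problem was solved in \cite{ILS2} for bounded data with $u_0=O(|x|^{-\sigma/(p-1)})$.

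Much less is known about solutions which are not self-similar. The closest work is due to Ferreira, Iagar and S\'anchez \cite{FIS}. For \emph{radially symmetric, compactly supported} solutions, they prove that $\|u(t)\|_\infty$ is comparable to $(T-t)^{-\alpha}$ and that boundedness on a sphere centered at the origin implies boundedness inside it. They also show that blow up is global under an additional lower bound on the pointwise rate, and discuss particular classes of data by intersection comparison. Two of the problems they leave open are the following.

\smallskip
\noindent$\bullet$ Is blow up always either global or confined to space infinity?

\noindent$\bullet$ Which of the two alternatives takes place? They point out that intersection comparison is not available when $\sigma$ is large.

\smallskip
We answer both questions for $\sigma$ small and for $\sigma$ large, for all compactly supported data. In both ranges we also determine all the blow up sets when the support is not compact.

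\bigskip
\noindent\textbf{Main results.} We impose no condition at space infinity.

\begin{definition}\label{def}
A \textbf{solution} is a continuous function $u\ge0$ with $\nabla u^m\in L^2_{\rm loc}$ which satisfies the equation in the sense of distributions. Its \textbf{regular set} $\Omega(u)$ consists of the points having a neighborhood on which $u$ stays bounded as $t\to T$. Its \textbf{blow up set} is $\BU(u)=\R^N\setminus\Omega(u)$.
\end{definition}

By a \emph{compactly supported solution} we mean the solution with a continuous, compactly supported initial condition $u_0\not\equiv0$, and then $T$ denotes its blow up time.

\begin{theorem}[Blow up sets for $\sigma$ large]\label{th.large}
There is $\sigma_1=\sigma_1(m,p,N)$ such that, for $\sigma>\sigma_1$, every solution to \eqref{eq} satisfies
\begin{equation}\label{absolute}
u(x,t)\le C\left(t^{-\alpha}+|x|^{(\sigma+2)/(m-p)}\right)\qquad\text{in }\R^N\times(0,T),
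\end{equation}
with $C=C(m,p,N,\sigma)$. In particular $\BU(u)=\emptyset$, and $u$ extends continuously to $t=T$. Every compactly supported solution blows up only at space infinity, and for $R$ large
\begin{equation}\label{final}
C^{-1}R^{(\sigma+2)/(m-p)}\le\max_{|x|\le R}u(x,T)\le CR^{(\sigma+2)/(m-p)}.
\end{equation}
\end{theorem}

Thus the behavior found in \cite{IS} for special profiles is forced on all solutions. A weak weight leads to a very different situation.

\begin{theorem}[Blow up sets for $\sigma$ small]\label{th.small}
There is $\sigma_0=\sigma_0(m,p,N)>0$ such that the following holds for $0\le\sigma<\sigma_0$.

(a) Every compactly supported solution has $\BU(u)=\R^N$. More precisely, with $C=C(m,p,N)$,
$$
C^{-1}\le\liminf_{t\to T}(T-t)^{\alpha}u(x,t)\le\limsup_{t\to T}(T-t)^{\alpha}u(x,t)\le C\qquad\text{for all }x\in\R^N.
$$

(b) Let $T>0$ and let $\Omega\subseteq\R^N$ be any open convex set, possibly empty. Then there is a solution $u\in C(\R^N\times[0,T))$ with blow up time $T$ such that
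\begin{equation}\label{class}
\sup_{\R^N\times[0,T']}(1+|x|)^{\sigma/(p-1)}u<\infty\quad\text{for all }T'<T,
\end{equation}
and $\BU(u)=\R^N\setminus\Omega$.
\end{theorem}

Condition \eqref{class} is the one defining the uniqueness class of \cite{ILS2}. Hence even the unweighted equation $u_t=\Delta u^m+u^p$ has bounded initial data whose solution blows up exactly on a half-space, or exactly outside a given ball or polytope. The list in (b) is complete, by a result which holds for all $\sigma$.

\begin{theorem}[Blow up sets for any $\sigma$]\label{th.convex}
For any $\sigma\ge0$ and any solution to \eqref{eq}, the set $\Omega(u)$ is convex. If it is not empty, then
\begin{equation}\label{localrate}
\limsup_{t\to T}(T-t)^{1/(m-1)}u(x,t)\le C\,{\rm dist}(x,\Omega(u))^{2/(m-1)},\qquad x\in\R^N.
\end{equation}
\end{theorem}

In particular, every blow up point belongs to a closed half-space of blow up points.

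\medskip
\noindent\textbf{Remark. The intermediate range.} We do not compute $\sigma_0$ and $\sigma_1$, and we do not decide which convex sets occur for $\sigma_0\le\sigma\le\sigma_1$. In that range the alternative between global blow up and blow up at infinity can fail for compactly supported data without symmetry. Indeed, let $N=1$ and let $f$ be the profile of \cite[Theorem 1.4\,(a)]{IS}, which exists at a critical exponent $\sigma^*$ and behaves like $C\xi^{2/(m-1)}$ as $\xi\to0$. Since $f(0)=(f^m)'(0)=0$, the function $(T-t)^{-\alpha}f(x_+(T-t)^{\beta})$ is a solution. Its blow up set is $[0,\infty)$, and it shows that \eqref{localrate} is sharp.

\medskip
Concerning the \emph{techniques}, we use neither the profile equation nor intersection comparison. Our starting point is that a solution which survives until time $T$ must be small at some point of every ball lying where the weight is strong. The Harnack inequality of Aronson and Caffarelli \cite{AC} carries this information to the region where the weight is weak. For $\sigma$ large the two regions are very close, and this isolates the interior from the blow up.

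For $\sigma$ small, we show that a bump born far from the origin sends a front across the origin before blowing up. With the help of the regularity theorem of Kienzler, Koch and V\'azquez \cite{KKV}, we prove that this front is asymptotically planar there. Rescaled copies of it, arriving at times closer and closer to $T$, cut out any convex set.

Theorem \ref{th.convex} rests on the convexity of a time integral of the blow up limits. This idea goes back to Caffarelli's work on the obstacle and Stefan problems \cite{Ca}. There is also a linear precedent: for the heat equation with rapidly growing data, Robinson and Rodr\'iguez-Bernal \cite{RR} proved that the points which do not blow up form a convex set, and realized closed convex sets as intersections of half-spaces. Their arguments use the heat kernel.

\section{Local estimates}\label{sec.local}

We write $k=1/(m-1)$ and $\theta=(p-1)/(m-1)\in(0,1)$, so that
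$$
\alpha(m-1)=1+2\beta,\qquad \beta(\sigma+2\theta)=1-\theta.
$$
All constants may depend on $m$, $p$ and $N$. In this section we consider
\begin{equation}\label{eqa}
u_t=\Delta u^m+a(x)u^p,
\end{equation}
with $a\ge0$ locally H\"older continuous. The case $a=0$ is the porous medium equation (PME). The \emph{pressure} $v=\frac{m}{m-1}u^{m-1}$ satisfies, where it is positive,
\begin{equation}\label{eqv}
v_t=(m-1)v\Delta v+|\nabla v|^2+c_*a\,v^{1+\theta},\qquad c_*=(m-1)\Big(\frac{m-1}{m}\Big)^{\theta}.
\end{equation}
The pressures of $u$, $U$, $U_j$ are always denoted by $v$, $V$, $V_j$. The function
\begin{equation}\label{scal2}
\frac{\tau}{r^2}\,v(x_0+rx,t_0+\tau t)
\end{equation}
solves \eqref{eqv} with the weight $\mu(r,\tau)a(x_0+rx)$, where
$$
\mu(r,\tau):=r^{2\theta}\tau^{1-\theta}.
$$
This transformation multiplies the quantity $av^\theta$ by $\tau$.

We use the following standard facts.

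\smallskip
\noindent(F1) Solutions satisfy interior H\"older estimates, up to the top of the cylinder, which depend only on bounds for $u$ and $a$ \cite{DGV}. They are classical where positive. A locally bounded sequence of solutions, whose weights are locally bounded and converge almost everywhere, has a subsequence converging locally uniformly to a solution.

\smallskip
\noindent(F2) The comparison principle holds in bounded cylinders and for bounded solutions of the Cauchy problem with bounded weight. By comparison with Barenblatt solutions, positivity at a point persists in time. Compactly supported data give a unique solution, which is bounded and compactly supported on compact subintervals of its maximal interval of existence. Two such solutions satisfy
$$
\|u_1(t)-u_2(t)\|_1\le e^{\Lambda(t-t_0)}\|u_1(t_0)-u_2(t_0)\|_1
$$
if $p\,a\max\{u_1,u_2\}^{p-1}\le\Lambda$. See \cite{Va,ILS2}.

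\smallskip
\noindent(F3) A solution in $\R^N\times[t,t+\tau]$ satisfies, for all $y\in\R^N$ and $r>0$,
$$
\int_{B_r(y)}u(x,t)\,dx\le C\left(r^{N+2k}\tau^{-k}+\tau^{N/2}u(y,t+\tau)^{1+N(m-1)/2}\right).
$$
This is the inequality of \cite{AC} when $a=0$. It extends to $a\ge0$ by comparison with PME solutions having compactly supported data below $u(t)$.

\smallskip
We first turn (F3) into a pointwise bound. Estimates of this type are known \cite{AdB}; we give a short proof by doubling, in the spirit of \cite{PQS}.

\begin{lemma}\label{lem.harnack}
Let $A\ge1$.

(a) If $u$ solves \eqref{eqa} in $\overline B_1\times[-1,0]$, $a\le A$ in $B_1$ and $\int_{B_1}u(t)\le A$ for $-1\le t\le0$, then $u(0,0)\le C(A)$.

(b) Let $u$ solve \eqref{eqa} in $\R^N\times[t-\tau,t+\tau]$. Assume that $\mu(r,\tau)a\le A$ in $B_r(x)$, and that $v(y,t+\tau)\le Ar^2/\tau$ for some $y$ with $|y-x|\le Ar$. Then $v(x,t)\le C(A)r^2/\tau$.
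\end{lemma}
\begin{proof}
(a) Let $d(x,t)=\min\{1-|x|,1+t\}$ and let $d^Nu$ attain its maximum at $(x_1,t_1)$. Set $M=u(x_1,t_1)$ and $2\rho=d(x_1,t_1)$, so that $u(0,0)\le(2\rho)^NM$. We may assume that $M\ge1$ and $\rho>0$. Then $d\ge\rho$, and hence $u\le2^NM$, in $B_\rho(x_1)\times(t_1-\rho^2M^{1-m},t_1]$. The function $M^{-1}u(x_1+\rho x,t_1+\rho^2M^{1-m}t)$ is thus bounded by $2^N$ in the unit cylinder, and solves \eqref{eqa} with a weight at most $\rho^2M^{p-m}A\le A$. By (F1), $u(t_1)\ge M/2$ in $B_{c\rho}(x_1)$ with $c=c(A)>0$. The mass bound gives $M\rho^N\le C(A)$.

(b) By \eqref{scal2} we may take $r=\tau=1$ and $(x,t)=(0,0)$. Then (F3), applied in $B_{A+1}(y)$, bounds the mass in $B_1$ at all times in $[-1,0]$, and (a) applies.
\end{proof}

Most of our barriers have the form $\overline v=g_0(t)+g_1(t)|x-x_1|^2$, with $g_0>0$ and $g_1\ge0$. Set $c_N=2N(m-1)+4$. If $v<\overline v$ on the parabolic boundary of a bounded region, and
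\begin{equation}\label{barrier}
\overline v_t>(c_Ng_1+c_*av^{\theta})\,\overline v
\end{equation}
in the region, then $v<\overline v$ throughout. Indeed, at a first contact point $v$ is positive, hence classical, and \eqref{eqv} contradicts \eqref{barrier}.

\begin{lemma}[Finite propagation]\label{lem.fp}
For any $A>0$ there is $\e_0>0$ with the following property. If $u$ solves \eqref{eqa} in $\overline B_r(x_0)\times[t_0,t_0+\tau]$ and satisfies there
$$
u(t_0)=0,\qquad av^\theta\le A/\tau,\qquad v\le\e_0r^2/\tau,
$$
then $u=0$ in $\overline B_{r/2}(x_0)\times[t_0,t_0+\tau]$.
\end{lemma}
\begin{proof}
Take $r=\tau=1$, $(x_0,t_0)=(0,0)$, $L=c_*A+1$ and $4c_Ne^L\e_0<1$. For $|x_1|\le1/2$ and $\eta>0$, the function $4\e_0e^{Lt}(\eta+|x-x_1|^2)$ is a barrier in $B_{1/2}(x_1)\times[0,1]$. Let $\eta\to0$ and evaluate at $x_1$.
\end{proof}

The next lemma is a local form of the localization of boundary blow up, for which we refer to \cite[Chapter III]{S4} and \cite{GH}.

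\begin{lemma}[Boundedness criterion]\label{lem.eps}
There is $\e_1>0$ with the following property. If $u$ solves \eqref{eqa} in $\overline B_r(x_0)\times[T-\tau,T)$ and satisfies there
$$
\mu(r,\tau)a\le1,\qquad v\le\frac{\e_1r^2}{T-t},
$$
then $v\le Cr^2/\tau$ in $B_{r/4}(x_0)\times[T-\tau,T)$.
\end{lemma}
\begin{proof}
Take $r=\tau=1$, $x_0=0$ and write $s=T-t\in(0,1]$. For $|x_1|\le1/2$, we use in $B_{1/2}(x_1)$ the barrier
$$
\overline v=s^{-1/2}+4\e_1|x-x_1|^2/s .
$$
Since $\overline v_t\ge\overline v/(2s)$ and $av^\theta\le\e_1^\theta/s$, condition \eqref{barrier} holds for $\e_1$ small. Hence $v\le s^{-1/2}$ in $\overline B_{1/2}$, and also $av^\theta\le s^{-1/2}$ there.

Now let $L=16c_N+c_*$ and $s_1=(4L)^{-2}$. For $|x_1|\le1/4$ and $s\le s_1$, we use in $B_{1/4}(x_1)$ the barrier
$$
\overline v=2s_1^{-1/2}e^{1-4L\sqrt s}+16s^{-1/2}|x-x_1|^2 .
$$
It satisfies $\overline v_t\ge2Ls^{-1/2}\overline v$, which implies \eqref{barrier}. Thus $v(x_1,t)\le2es_1^{-1/2}$ for $s\le s_1$. For $s\ge s_1$ we already have $v\le s_1^{-1/2}$.
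\end{proof}

\section{Universal bounds and blow up rates}\label{sec.univ}

The following lemma is the place where we use that the reaction produces blow up. The subsolution is a variant, with moving center, of those in \cite[Chapter IV]{S4}.

\begin{lemma}\label{lem.sub}
There are $K_0,K_1>0$ with the following property. Let $u$ solve \eqref{eqa} in $\R^N\times[t_0,t_0+\tau]$, and assume that $\mu(r,\tau)a\ge K_1$ in a closed half-space $H$. Then every closed ball of radius $r$ contained in $H$ has a point $y$ with $v(y,t_0)\le K_0r^2/\tau$.
\end{lemma}
\begin{proof}
Let $y_0$ be the center of the ball and $\nu$ the inner normal to $H$. Set $b=(1-\theta)/(2\theta)$, $K_0=1+4b$, $s=t_0+\tau-t$ and
$$
\rho=r\Big(\frac\tau s\Big)^{b},\qquad y(t)=y_0+(\rho-r)\nu,\qquad
\underline v=\frac{K_0\rho^2}{s}\,\zeta,\qquad \zeta=\Big(1-\frac{|x-y(t)|^2}{\rho^2}\Big)_+ .
$$
Then $\mu(\rho,s)=\mu(r,\tau)$ and $\underline v$ is supported in $H$. Where $\zeta>0$ we have $\underline v_t\le K_0^2\rho^2/s^2$, while the right hand side of \eqref{eqv} is at least
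$$
\frac{K_0^2\rho^2}{s^2}\left(4-c_N\zeta+c_*K_1K_0^{\theta-1}\zeta^{1+\theta}\right).
$$
For $K_1$ large, the bracket is at least $1$ for all $\zeta\in[0,1]$. Since $\underline v$ is Lipschitz, there is no flux across its interface, and it is the pressure of a subsolution. If the conclusion failed, then $v\ge\underline v$ by comparison. This gives $v(y_0,t)\ge K_0r^2/s$, contradicting the continuity of $u$ at time $t_0+\tau$.
\end{proof}

We now return to Eq. \eqref{eq}. In the rest of this section the constants also depend on $\sigma$, but they are \emph{uniform for $\sigma\in[0,1]$}.

\begin{proposition}\label{prop.univ}
Let $u$ solve \eqref{eq} in $\R^N\times(0,T)$ and let $d=\min\{t,T-t\}$. Then
$$
u(x,t)\le Cd^{-1/(p-1)}\left(|x|+d^{-\beta}\right)^{-\sigma/(p-1)}.
$$
In particular,
\begin{equation}\label{univ}
u\le Cd^{-\alpha},\qquad v\le Cd^{-1-2\beta},\qquad |x|^\sigma v^\theta\le C/d.
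\end{equation}
\end{proposition}
\begin{proof}
By \eqref{scal} we may assume that $d=1$. Write $x=|x|\nu$ with $|\nu|=1$, and set $\varrho=\max\{|x|,1\}$, $H=\{z:z\cdot\nu\ge\varrho\}$ and $\tau=1/3$. Define $r$ by $\mu(r,\tau)\varrho^\sigma=K_1$, so that $r=r_0\varrho^{-\sigma/(2\theta)}$ with $r_0=r_0(m,p,N)$.

Lemma \ref{lem.sub}, applied at time $t+\tau$ to the ball centered at $(\varrho+r)\nu$, gives a point $y$ with $v(y,t+\tau)\le K_0r^2/\tau$. Moreover
$$
|y-x|\le\varrho-|x|+2r\le(2+1/r_0)r,
$$
because $r=r_0$ whenever $\varrho\ne|x|$. In $B_r(x)$ we have $\mu(r,\tau)|z|^\sigma\le K_1(1+r_0)^\sigma$. Lemma \ref{lem.harnack}\,(b) gives $v(x,t)\le C\varrho^{-\sigma/\theta}$, which is the claim.
\end{proof}

\begin{lemma}\label{lem.cs}
Let $u$ be a compactly supported solution and let $S>0$.

(a) Assume that $u_0\le M$, $\supp u_0\subset\overline B_S$, $0<r\le1$ and $\tau\le c(S)\min\{M^{1-p},r^2M^{1-m}\}$, for a suitable $c(S)>0$. Then $T>\tau$, and for $t\le\tau$ we have $u(t)\le2M$ and $\supp u(t)\subset\supp u_0+\overline B_r$.

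(b) The time $T$ is finite and, for $0<t_1<t_2<T$,
$$
\supp u(t_2)\subset\supp u(t_1)+\overline B_{R},\qquad R=C_0\left(t_1^{-\beta}+(T-t_2)^{-\beta}\right).
$$

(c) There is $M(S)>0$ such that, if $u(t)$ is supported in $\{|x|\le S(T-t)^{-\beta}\}$, then $\|u(t)\|_\infty\ge M(S)(T-t)^{-\alpha}$.
\end{lemma}
\begin{proof}
(a) Solve \eqref{eqa} with $a=\min\{|x|,S+1\}^\sigma$. By comparison with the ordinary differential equation, the solution is bounded by $2M$ up to time $2\tau$. By Lemma \ref{lem.fp} its support stays in $\supp u_0+\overline B_r$. It therefore solves \eqref{eq}.

(b) If $T=\infty$, take a small closed ball on which $u_0>0$, contained in a closed half-space which misses the origin. Letting $\tau\to\infty$ in Lemma \ref{lem.sub} gives a contradiction.

Next, consider a time interval of length at most $d$ on which $\min\{t,T-t\}\ge d$. By \eqref{univ} and Lemma \ref{lem.fp}, the support advances by at most $Cd^{-\beta}$ during this interval. We decompose $[t_1,t_2]$ dyadically, with respect to $t$ for $t\le T/2$ and with respect to $T-t$ for $t\ge T/2$, and sum the two geometric series.

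(c) Rescale so that $T-t=1$ and apply (a) with $r=\tau=1$.
\end{proof}

It follows that every compactly supported solution satisfies, for $t$ close to $T$,
\begin{equation}\label{rates}
\supp u(t)\subset\{|x|\le(C_0+1)(T-t)^{-\beta}\},\qquad C^{-1}\le(T-t)^{\alpha}\|u(t)\|_\infty\le C.
\end{equation}
For radial solutions, these rates were obtained in \cite{FIS}.

\section{Blow up sets for $\sigma$ large}\label{sec.large}

\begin{proof}[Proof of Theorem \ref{th.large}]
Write $s=T-t$ and $R=s^{-\beta}$. We fix a small $\delta\in(0,1/4)$, depending only on $m$, $p$, $N$, and then take $\sigma$ large depending on $\delta$. We work in the expanding region
$$
E=\{(x,t):\ |x|\le(1-\delta)R,\ 0<s\le T/2\}.
$$
The proof is divided into four steps.

\medskip
\noindent\textbf{Step 1. Smallness on the boundary of $E$.} We claim that, with $C_1$ independent of $\delta$ and $\sigma$,
\begin{equation}\label{L1}
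v\le\frac{C_1(R-|x|)^2}{s}\qquad\text{in }E.
\end{equation}
By \eqref{scal} we may take $s=R=1$. Let $x=|x|\nu$, $r=1-|x|\in[\delta,1]$, $\tau=1/3$ and $H=\{z\cdot\nu\ge1+\delta\}$. We take $\sigma$ so large that $\mu(\delta,\tau)(1+\delta)^\sigma\ge K_1$. Lemma \ref{lem.sub} gives a point $y$ with $|y-x|\le3r+\delta\le4r$ and $v(y,t+\tau)\le K_0r^2/\tau$. On the other hand $B_r(x)\subset B_1$, where the weight is at most $1$. Thus Lemma \ref{lem.harnack}\,(b) applies with $A=\max\{4,K_0\}$ and proves \eqref{L1}.

Since $R^{\sigma+2\theta}s^{-\theta}=1/s$, we also get, for $\sigma$ large,
\begin{equation}\label{L2}
c_*|x|^\sigma v^\theta\le\frac{c_*C_1^\theta(1-\delta)^\sigma}{s}\le\frac\delta s\qquad\text{in }E.
\end{equation}

\medskip
\noindent\textbf{Step 2. Smallness inside $E$.} We claim that
\begin{equation}\label{L3}
v\le\delta R^2/s\qquad\text{in }E\cap\{s\le\delta^2T/2\}.
\end{equation}
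Again it suffices to consider $s=1$. In the part of $E$ where $1\le s\le\delta^{-2}$ we have $R\le1$, so \eqref{L1} gives $v\le C_1\delta^2$ on its parabolic boundary. By \eqref{L2}, the function $2C_1\delta^2(\delta^2s)^{-2\delta}$ satisfies \eqref{barrier}. Hence $v\le2C_1\delta^{2-4\delta}\le\delta$ at $s=1$, provided $\delta$ is small.

\medskip
\noindent\textbf{Step 3. The universal bound.} Fix $s_0\le\delta^2T/2$ and rescale so that $s_0=1$. For $|x_1|\le1/4$, consider in $E\cap\{s\le1\}$ the function
$$
\overline v=2\delta s^{-1/2}+4\delta|x-x_1|^2/s .
$$
On the lateral boundary $|x-x_1|\ge R/2$. Thus \eqref{L3} gives $v<\overline v$ there, and also at $s=1$. Since $\overline v_t\ge\overline v/(2s)$, condition \eqref{barrier} follows from \eqref{L2} when $(4c_N+1)\delta<1/2$. We obtain $v\le2\delta s^{-1/2}\le2\delta/s$ in $\overline B_{1/4}$. If $32\delta\le\e_1$, Lemma \ref{lem.eps} gives $v\le C$ in $B_{1/16}$ for $0<s\le1$. In the original variables,
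$$
u(x,t)\le Cs_0^{-\alpha}\qquad\text{for }|x|<s_0^{-\beta}/16,\quad T-s_0\le t<T.
$$
Given $x$, the choice $s_0=\min\{\delta^2T/2,(32|x|)^{-1/\beta}\}$ yields
$$
\limsup_{t\to T}u(x,t)\le C(\sigma)\left(T^{-\alpha}+|x|^{\alpha/\beta}\right).
$$
We have not assumed that $T$ is a blow up time, so we may replace it by any earlier time. As $\alpha/\beta=(\sigma+2)/(m-p)$, this proves \eqref{absolute}. The continuous extension to $t=T$ follows from (F1).

\medskip
\noindent\textbf{Step 4. The final profile.} Let $u$ be compactly supported. We use the homogeneity argument of B\'enilan and Crandall, see \cite{Va}. For $\Lambda>1$, the function $\Lambda^ku(x,\Lambda t)$ solves \eqref{eqa} with the larger weight $\Lambda^{1-\theta}|x|^\sigma$ and has larger initial data than $u$. By comparison, $t^ku(x,t)$ is nondecreasing in $t$. Hence $u(x,T)\ge2^{-k}u(x,t)$ for $t\ge T/2$. The lower bound in \eqref{final} follows from \eqref{rates}, choosing $t$ so that $(C_0+1)(T-t)^{-\beta}$ is the given radius. The upper bound follows from \eqref{absolute}.
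\end{proof}

\section{Convexity of the regular set}\label{sec.convex}

If $u$ has a regular point, a rescaling in time alone makes the reaction disappear. We first study the limits which arise in this way.

\begin{lemma}\label{lem.convex}
Let $U$ solve the PME in $\R^N\times(-\infty,0)$, with $U^{m-1}\le A|x|^2/(-t)$ for some $A>0$. Then the set $\{U(t)=0\}$ is convex for every $t<0$.
\end{lemma}
\begin{proof}
\textbf{Step 1. The potential.} Write $s=-t$ and let $W(x,t)=\int_{-\infty}^tU^m(x,t')\,dt'$. Then
$$
W\le C|x|^{2k+2}s^{-k},\qquad W_t=U^m,\qquad \Delta W=U\le C|x|^{2k}s^{-k}.
$$
Since positivity persists, $W$ and $U$ have the same zeros. It is therefore enough to prove that $W(t)$ is convex. Fix $h\in\R^N$ and set
$$
Z(x,t)=W(x,t)-\tfrac12W(x+h,t)-\tfrac12W(x-h,t),\qquad \LL=\partial_t-D\Delta,\quad D=mU^{m-1}.
$$
The functions $Z_t$ and $\Delta Z$ are continuous, and the convexity of $U\mapsto U^m$ gives $\LL Z\le0$. The interior $C^{1,1-\gamma}$ estimate for the Laplacian gives, for any $\gamma\in(0,1)$,
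\begin{equation}\label{Zgrowth}
|Z|\le C(h,\gamma)(1+|x|)^{2k+\gamma}s^{-k}.
\end{equation}
We have to show that $Z\le0$.

\medskip
\noindent\textbf{Step 2. A strict supersolution.} We work in $\{U>0\}$, where $x\ne0$. Fix $\kappa\in(k,k+1)$ and put
$$
X=\frac{|x|^2}{s},\quad Y=\frac{U^{m-1}}{X}\le A,\quad \omega=U^m,\quad g=\frac{|\nabla\omega|}{\omega},\quad
q_1=\frac{\kappa}{k+1}<1<q_2=\frac{\kappa+N}{k+1}.
$$
Let $G=\omega^{q_2}X^{-N}=\omega^{q_1}Y^N=X^\kappa Y^{\kappa+N}$. Since $\LL\omega=0$, a direct calculation gives
\begin{align*}
\LL\omega^{q_1}&=q_1(1-q_1)D\omega^{q_1}g^2,\\
-\LL G&=\frac{NG}{s}+DG\left[q_2(q_2-1)g^2-4Nq_2\frac{x\cdot\nabla\omega}{|x|^2\omega}+\frac{2N(N+2)}{|x|^2}\right]
\ge\frac{NG}{s}-2q_2^2DGg^2,\\
\LL X^\kappa&=\frac{X^\kappa}{s}\left[\kappa-2m\kappa(2\kappa+N-2)Y\right].
\end{align*}
Choose $\eta>0$ with $2q_2^2A^N\eta\le q_1(1-q_1)$, and let $F=\omega^{q_1}-\eta G+\eta'X^\kappa$ with $\eta'>0$. Then $\eta'X^\kappa\le F\le CX^\kappa$ and
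$$
\LL F\ge\frac{X^\kappa}{s}\left[\eta NY^{\kappa+N}+\eta'(\kappa-CY)\right].
$$
For $\eta'$ small, the bracket has a positive lower bound on $0\le Y\le A$. Hence, for a small $\delta>0$, the function $\Phi=s^\delta F$ satisfies
$$
\LL\Phi>0\quad\text{in }\{U>0\},\qquad \Phi\ge\eta's^\delta X^\kappa .
$$
Setting $F=\eta'X^\kappa$ where $U=0$ extends $\Phi$ continuously to $\R^N\times(-\infty,0)$.

\medskip
\noindent\textbf{Step 3. The maximum principle.} Choose $\gamma$ so small that $q=(k+\gamma/2)/\kappa<1$ and $\gamma/2<\delta q$. By \eqref{Zgrowth},
$$
Z\le Cs^{-k}\quad\text{if }|x|\le1,\qquad Z\le C\Phi^qs^{\gamma/2-\delta q}\quad\text{if }|x|\ge1.
$$
Fix $\e>0$ and $t_1<0$. These bounds show that $\limsup(Z-\e\Phi)\le0$ as $|x|+|t|\to\infty$ with $t\le t_1$. If the supremum of $Z-\e\Phi$ over $t\le t_1$ were positive, it would be attained. At such a point $W\ge Z>0$, so that $U>0$, and $\LL(Z-\e\Phi)\ge0$. This contradicts Steps 1 and 2. Letting $\e\to0$ and $t_1\to0$, we get $Z\le0$.
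\end{proof}

\begin{proof}[Proof of Theorem \ref{th.convex}]
We may assume that $\Omega=\Omega(u)$ is not empty. Fix $y\in\Omega$ and $r>0$, and let $\tau=(T-t)/2$. For $t$ close to $T$, we have $v(y,t+\tau)\le r^2/\tau$ and $\mu(r,\tau)|x|^\sigma\le1$ in $B_{2r}(y)$. Lemma \ref{lem.harnack}\,(b) with $A=1$ gives
\begin{equation}\label{C1}
\limsup_{t\to T}\ (T-t)\sup_{\overline B_r(y)}v(t)\le Cr^2 .
\end{equation}
This proves \eqref{localrate}.

The functions $\lambda v(x,T+\lambda t)$ solve \eqref{eqv} with the weight $\lambda^{1-\theta}|x|^\sigma$. By \eqref{C1} and (F1), every sequence $\lambda\to0$ has a subsequence along which they converge locally uniformly in $\R^N\times(-\infty,0)$. The limit $V$ is the pressure of a PME solution, and $V\le C|x-y|^2/(-t)$ for every $y\in\Omega$. By Lemma \ref{lem.convex}, $V$ vanishes on the convex hull $\widehat\Omega$ of $\Omega$, which is open. As this holds for every limit, $(T-t)v(t)\to0$ locally uniformly in $\widehat\Omega$. Lemma \ref{lem.eps} then gives $\widehat\Omega\subset\Omega$.
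\end{proof}

\section{Blow up sets for $\sigma$ small}\label{sec.small}

Throughout this section $\sigma\in[0,1]$.

\subsection{Ancient solutions. Proof of Theorem \ref{th.small}\,(a)}

With the constants of Lemma \ref{lem.cs}, let $M_0=M(C_0+2)$. For $|e|\le1$, we denote by $\A_\sigma(e)$ the set of solutions $U$ to \eqref{eq} in $\R^N\times(-\infty,0)$ such that
\begin{equation}\label{ancient}
\begin{aligned}
&\supp U(t)\subset\{|x-e|\le C_0(-t)^{-\beta}\}&&\text{for }t<0,\\
&\|U(t)\|_\infty\ge M_0(-t)^{-\alpha}&&\text{for }-1\le t<0.
\end{aligned}
\end{equation}
These solutions satisfy \eqref{univ} with $d=-t$.

\begin{lemma}\label{lem.anc}
(a) The set $\A_\sigma(e)$ is not empty.

(b) If $\sigma_j\to0$ and $U_j\in\A_{\sigma_j}(e)$, then a subsequence converges locally uniformly to an element of $\A_0(e)$.

(c) The elements of $\A_0(e)$ are nonincreasing functions of $|x-e|$.
\end{lemma}
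\begin{proof}
(a) Let $u_j$ be compactly supported solutions with data bounded by $1/j$ and supported in $B_{1/j}(e)$. By Lemma \ref{lem.cs}\,(a), their blow up times satisfy $T_j\to\infty$, and $\supp u_j(t_1)$ shrinks to $e$ for each fixed $t_1$. By \eqref{univ} and (F1), a subsequence of $u_j(x,T_j+t)$ converges to a solution $U$. Lemma \ref{lem.cs}\,(b), with $j\to\infty$ and then $t_1\to\infty$, gives the first condition in \eqref{ancient}. Lemma \ref{lem.cs}\,(c) gives the second.

(b) This follows from \eqref{univ} and (F1).

(c) We use Alexandrov reflection, as in \cite{CVW}. Let $|x-e|<|y-e|$, and let $H$ be the open half-space of the points closer to $x$ than to $y$. At very negative times, $U$ is supported in $H$. Comparing $U$ in $H$ with its reflection across $\partial H$, we get $U(x,t)\ge U(y,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}\,(a)]
By Lemma \ref{lem.anc}\,(c), $U(0,-1)\ge M_0$ for all $U\in\A_0(0)$. By Lemma \ref{lem.anc}\,(b), $U(0,-1)\ge M_0/2$ for all $U\in\A_\sigma(0)$ if $\sigma$ is small.

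Let $u$ be compactly supported and $u_\lambda=\lambda^\alpha u(\lambda^{-\beta}x,T+\lambda t)$. By \eqref{univ} and Lemma \ref{lem.cs}, every sequence $\lambda\to0$ has a subsequence along which $u_\lambda$ converges to an element of $\A_\sigma(0)$. Since $\lambda^\alpha u(x,T-\lambda)=u_\lambda(\lambda^\beta x,-1)$, the lower bound follows. The upper bound is \eqref{univ}.
\end{proof}

\subsection{Planar fronts crossing the origin}

Let $\ell_\xi(x,t)=\xi\cdot x+|\xi|^2t$, so that $(\ell_\xi)_+$ is the pressure of a travelling wave of the PME. Let $Q_r=B_r\times(-r,r)$. We say that $v$ is \emph{$\delta$-flat in $Q_r$ with slope $\xi$} if
$$
(\ell_\xi-\delta r)_+\le v\le(\ell_\xi+\delta r)_+\qquad\text{in }Q_r.
$$
We say that $u$ has a \emph{planar front at $(0,t_*)$} if there is $\xi\ne0$ such that $v(x,t_*+t)$ is $o(1)$-flat in $Q_r$ with slope $\xi$ as $r\to0$. The goal of this subsection is the following result.

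\begin{proposition}\label{prop.wave}
Let $|e|=1$. If $\sigma\ge0$ is sufficiently small, every $U\in\A_\sigma(e)$ has a planar front at $(0,t_*)$ for some $t_*<0$.
\end{proposition}

We rely on \cite[Theorem 1]{KKV}, of which we need the following part. There is $\delta_0>0$ such that, if the pressure $P$ of a PME solution satisfies
$$
(x_N+t-\delta)_+\le P\le(x_N+t+\delta)_+\quad\text{in }B_1\times(-1,0]
$$
with $\delta\le\delta_0$, then
\begin{equation}\label{KKV}
|\nabla P-e_N|+|D_x^2P|+|\nabla P_t|\le C\delta\qquad\text{in }(B_{1/2}\times[-1/2,0])\cap\{P>0\}.
\end{equation}
We first show that flatness also improves in the presence of a small reaction.

\begin{lemma}\label{lem.flat}
There are $\delta_*,\eta_*>0$ with the following property. Let $u$ solve \eqref{eqa} in $\R^N\times[-3,3]$, with compact support and $av^\theta\le\eta_*$. If $v$ is $\delta_*$-flat in $Q_2$ with a slope of length one, then $u$ has a planar front at $(0,t_*)$ for some $|t_*|<1$.
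\end{lemma}
\begin{proof}
Let $t_*=\sup\{t:u(0,t)=0\}$, so that $|t_*|\le2\delta_*$. After a translation in time, $v$ is $4\delta_*$-flat in $Q_1$ and
\begin{equation}\label{centered}
v(0,0)=0,\qquad v(0,t)>0\quad\text{for }t>0.
\end{equation}
Suppose, more generally, that \eqref{centered} holds, that $v$ is $\delta$-flat in $Q_1$ with slope $1/2\le|\xi|\le2$, and that $av^\theta\le\eta\le\delta$. We improve the flatness in $Q_\rho$, for a small fixed $\rho$ and $\delta\ll\rho$.

\medskip
\noindent\textbf{Step 1. Comparison with the PME.} Let $P$ be the pressure of the PME solution with $P(-1)=v(-1)$. Since $0\le au^p\le\eta u$, comparison gives, for $|t|\le1$,
\begin{equation}\label{sandwich}
P(x,t)\le v(x,t)\le\phi'(t)P(x,\phi(t)),\qquad \phi'(t)=e^{(m-1)\eta(t+1)},\quad\phi(-1)=-1.
\end{equation}
Here $|\phi'-1|+|\phi(t)-t|\le C\eta$, so $P$ is $C\delta$-flat in $Q_{1/2}$. We apply \eqref{KKV}, rescaled and rotated, in the cylinder of radius $1/8$ and height $1/(8|\xi|)$ whose top is centered at $(-\xi/100,1/100)$. This gives
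$$
|\nabla P-\xi|+|D_x^2P|+|\nabla P_t|\le C\delta\qquad\text{in }Q_{1/100}\cap\{P>0\}.
$$

\medskip
\noindent\textbf{Step 2. Expansion of $P$.} Let $\nu=\xi/|\xi|$. In the cylinder $Q'=Q_{2\rho}+(8\rho\nu,0)$ we have $\ell_\xi\ge\rho$, hence $P>0$. Set $\xi'=\nabla P(8\rho\nu,0)$, so that $|\xi'-\xi|\le C\delta$.

Let $(x,t)\in Q_{2\rho}$. Since $\partial_\nu P>0$ where $P>0$, the segment from $(x+8\rho\nu,t)$ to $(x,t)$ meets $\{P>0\}$ in an initial subsegment. On $Q'$ and on these subsegments, $|\nabla P-\xi'|\le C\delta\rho$ and $P\le C\rho$. The equation then gives $|P_t-|\xi'|^2|\le C\delta\rho$. Hence $|P-\ell_{\xi'}-b|\le C\delta\rho^2$ there, for a constant $b$. If $P(x,t)=0$, then $\ell_{\xi'}+b\le C\delta\rho^2$ at the end of the subsegment, and so also at $(x,t)$. Thus
$$
(\ell_{\xi'}+b-C\delta\rho^2)_+\le P\le(\ell_{\xi'}+b+C\delta\rho^2)_+\qquad\text{in }Q_{2\rho}.
$$

\medskip
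\noindent\textbf{Step 3. Iteration.} By \eqref{sandwich}, the same inequalities hold for $v$ in $Q_\rho$, with the error $C(\delta\rho^2+\eta)$. By \eqref{centered}, $|b|$ is at most this error. If $\eta\le\rho^2\delta$, we conclude that $v$ is $C\rho\delta$-flat in $Q_\rho$ with slope $\xi'$.

We fix $\rho\le1/2$ with $C\rho\le1/2$, then $\delta_*$ small, and set $\eta_*=\rho^2\delta_*$. The function $v(\rho x,\rho t)/\rho$ satisfies the same assumptions with $\delta/2$, $\eta/2$ and $\xi'$, so we can iterate. At the $i$-th step the flatness and the change of slope are at most $C2^{-i}\delta_*$. The slopes therefore stay in the admissible range and converge, which proves the lemma.
\end{proof}

The initial flatness comes from the case $\sigma=0$.

\begin{lemma}\label{lem.zero}
Let $|e|=1$ and $U\in\A_0(e)$. There are $t_0<0$ and $c>0$ such that, as $r\to0$,
$$
V^r(x,t):=\frac1{cr}V\Big(rx,t_0+\frac{rt}{c}\Big)\longrightarrow(\ell_e)_+\qquad\text{locally uniformly in }\R^{N+1}.
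$$
Moreover, on any compact subset of $\{\ell_e<0\}$ we have $V^r=0$ for $r$ small.
\end{lemma}
\begin{proof}
The positivity set of $U(t)$ is a ball centered at $e$. Its radius $\zeta(t)$ is nondecreasing and left-continuous, and it is right-continuous by Lemma \ref{lem.fp}. It tends to $0$ as $t\to-\infty$. Since $e$ is a blow up point, Theorem \ref{th.convex} shows that $\zeta$ is unbounded. Let $t_0$ be the first time at which $\zeta=1$.

\medskip
\noindent\textbf{Step 1. Semiconvexity.} We follow Aronson and B\'enilan \cite{AB}. For smooth positive solutions to \eqref{eqv} with $a=1$, the convexity of $v^{1+\theta}$ shows that $q=\Delta v$ satisfies
$$
q_t\ge(m-1)v\Delta q+2m\nabla v\cdot\nabla q+(m-1)q^2+c_*(1+\theta)v^\theta q .
$$
Take $t_1<t_0$ close to $t_0$, and approximate $U(t_1)$ from above by smooth positive data which are constant outside a ball. The corresponding solutions are uniformly bounded up to a time larger than $t_0$. They satisfy $q\ge-C/(t-t_1)$ by the maximum principle, and they converge to $U$. Thus $\Delta V\ge-C$ for $t$ in an open interval $I\ni t_0$.

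Let $\varrho=|x-e|$. As $V_\varrho\le0$, we deduce that $V_{\varrho\varrho}\ge-C$ and $V_\varrho\ge-C\varrho$. Hence $V$ is Lipschitz in $x$, $D_x^2V\ge-\Lambda\,{\rm Id}$ for some $\Lambda>0$, and the slope $c(t)=-V_\varrho(\zeta(t)^-,t)\in[0,C]$ exists for $t\in I$.

\medskip
\noindent\textbf{Step 2. The front moves with positive speed.} By Step 1, $V(t)\ge\frac\Lambda2(\rho^2-|x-y|^2)_+$, where $\rho=c(t)/\Lambda$ and $B_\rho(y)$ is tangent to the interface from inside. This paraboloid is the pressure of a Barenblatt solution. After a time $h$ its radius is $\rho(1+\Lambda h/b)^b$, where $b=2/c_N$. Therefore
\begin{equation}\label{speed}
\zeta(t+h)\ge\zeta(t)+c(t)h(1-Ch),\qquad h\ge0.
\end{equation}
On the other hand, given $\e>0$, the function
$$
(c(t)+\e)\big(\zeta(t)+(c(t)+2\e)h-\varrho\big)_+
$$
is a supersolution in $\{\varrho>\zeta(t)-d,\ 0<h<h_0\}$ and dominates $V(t+h)$ on the parabolic boundary, if $d$ and then $h_0$ are small. Thus $c(t)$ is the right derivative of $\zeta$, and $\zeta$ is Lipschitz in $I$.

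For $L$ large and $h$ small, $h(1-Ch)\ge(1-e^{-Lh})/L$. After shrinking $I$, \eqref{speed} says that $\zeta$, as a function of the variable $-e^{-Lt}$, lies above each of its right half-tangents. It is therefore convex in this variable. Indeed, if it exceeded a chord, there would be a point above the chord at which the right derivative is at least the slope of the chord, and the half-tangent there would pass above the right endpoint. Since $\zeta<1$ before $t_0$, convexity gives
\begin{equation}\label{moving}
c:=c(t_0)>0,\qquad \zeta(t)\le1-c'(t_0-t)\quad\text{for }t<t_0\text{ close to }t_0,
\end{equation}
with some $c'>0$.

\medskip
\noindent\textbf{Step 3. The limit.} By the Lipschitz bounds, $V^r\le C(|x|+|t|)$. Any limit $P$ of $V^r$ is the pressure of a PME solution in $\R^{N+1}$. It depends only on $x\cdot e$ and $t$, is convex in $x$, and $P(x,0)=(x\cdot e)_+$. For $t\ge0$ we have $P=(\ell_e)_+$, by uniqueness for the Cauchy problem \cite{BCP}.

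In $\{P>0\}$, the function $q=\Delta P\ge0$ satisfies $q_t\ge(m-1)P\Delta q+2m\nabla P\cdot\nabla q$ and vanishes at $t=0$. If $P(x,t)>0$ with $t<0$, the segment $\{x\}\times[t,0]$ lies in $\{P>0\}$, and the strong maximum principle gives $q(x,t)=0$. Hence $D_x^2P=0$ and $P_t=|\nabla P|^2$ in $\{P>0\}$. Along these segments we thus have $\nabla P=e$ and $P_t=1$. By continuity, $P=(\ell_e)_+$ everywhere.

Finally, let $\ell_e(x_1,t_1)<0$. By \eqref{moving}, $V^r$ vanishes near $x_1$ at a fixed, sufficiently negative time, for all small $r$. From that time until slightly after $t_1$, $V^r\to0$ uniformly on a small ball around $x_1$. Lemma \ref{lem.fp} gives $V^r=0$ in a fixed neighborhood of $(x_1,t_1)$ for $r$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.wave}]
Assume that $\sigma_j\to0$ and that $U_j\in\A_{\sigma_j}(e)$ have no such front. We may assume that $U_j\to U\in\A_0(e)$. Take $t_0$ and $c$ from Lemma \ref{lem.zero}, and define $V_j^r$ by the same formula as $V^r$. Fix $r<1/6$ so small that
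$$
|V^r-(\ell_e)_+|\le\delta_*/2\ \text{ in }Q_3,\qquad V^r=0\ \text{ in }Q_3\cap\{\ell_e\le-\delta_*/2\},
$$
and that all the $V_j^r$ satisfy $av^\theta\le\eta_*$ for $|t|\le3$. The latter is possible by \eqref{univ}, since this quantity is multiplied by $r/c$.

Consider a point of $\overline Q_2\cap\{\ell_e\le-\delta_*\}$, and the corresponding point in the original variables. The limit $U$ vanishes on a small ball around it, at all times up to a slightly later one. By \eqref{ancient}, all the $U_j$ vanish in $B_{1/2}$ at some fixed earlier time. Lemma \ref{lem.fp} and a finite covering show that $V_j^r=0$ in $\overline Q_2\cap\{\ell_e\le-\delta_*\}$ for $j$ large. Since also $|V_j^r-(\ell_e)_+|\le\delta_*$ in $Q_2$, the function $V_j^r$ is $\delta_*$-flat in $Q_2$. Lemma \ref{lem.flat} gives a contradiction.
\end{proof}

\subsection{Prescribed blow up sets. Proof of Theorem \ref{th.small}\,(b)}

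Fix $T>0$, a small $\sigma$, and a solution $U$ given by Lemma \ref{lem.anc}\,(a) and Proposition \ref{prop.wave}. Let $\nu$ be a unit vector and $b\in\R$. After a rotation about the origin, the slope of the planar front is $c\nu$ with $c>0$. For small $\lambda>0$, the function
$$
w_\lambda(x,t)=\lambda^{-\alpha}U\Big(\lambda^\beta x,\ t_*-\frac{b\lambda^\beta}{c}+\frac{t-T}{\lambda}\Big)
$$
solves \eqref{eq} for $-\infty<t\le T+\lambda|t_*|/2$. By \eqref{univ} and \eqref{ancient}, for $t<T$ we have
\begin{equation}\label{W1}
w_\lambda\le C\lambda^{-\alpha},\qquad\supp w_\lambda(t)\subset B_{C\lambda^{-\beta}},\qquad |x|^\sigma w_\lambda^{p-1}\le\frac{C}{T-t},
\end{equation}
with $C$ independent of $\lambda$, $\nu$ and $b$. At the point $(x,T+\lambda^{1+\beta}t')$, the pressure of $w_\lambda$ equals
\begin{equation}\label{W2}
c\lambda^{-1-\beta}\big(x\cdot\nu-b+ct'+o(1)\big)_+\qquad\text{as }\lambda\to0,
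\end{equation}
uniformly for bounded $(x,t')$. On bounded sets, $w_\lambda$ is thus a very steep and fast plane wave which arrives just before time $T$. We show that it can be added to a given solution, with a small effect ahead of the front.

\begin{lemma}\label{lem.glue}
Let $u$ solve \eqref{eq} in $\R^N\times[0,T]$, with support in $B_S\times[0,T]$. Let $D$ be a compact convex set, possibly empty, and let $z\notin D$ and $0<\e<T/2$. Then there are a time $t_1\in(T-\e,T)$, a function $w=w_\lambda$ as above, and a solution $\widetilde u\ge u$ in $\R^N\times[0,T]$ with compact support, such that

(i) for $0\le t\le t_1$, we have $\widetilde u=u+w$, and $w=0$ in $B_S$;

(ii) $\widetilde u(z,T)>1/\e$, and $\widetilde u\le u+\e$ in $D\times[0,T]$.
\end{lemma}
\begin{proof}
Choose $\nu$, $b$ and $d>0$ such that $z\cdot\nu>b$ and $D+\overline B_{2d}\subset\{x\cdot\nu<b\}$. Let $t_\lambda=T-L\lambda^{1+\beta}$, where $cL=S+|b|+1$. By \eqref{W2} and the persistence of positivity, for $\lambda$ small,
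$$
w_\lambda=0\quad\text{in }\overline B_S\times[0,t_\lambda]\ \text{ and in }(D+\overline B_{2d})\times[0,T],
$$
while $w_\lambda(z,T)\to\infty$ as $\lambda\to0$.

Let $\widetilde u$ be the solution with data $u(0)+w_\lambda(0)$. Up to time $t_\lambda$ the supports of $u$ and $w_\lambda$ are disjoint, so that $\widetilde u=u+w_\lambda$. By \eqref{W1}, $\widetilde u(t_\lambda)$ is bounded by $C\lambda^{-\alpha}$ and supported in $B_{C\lambda^{-\beta}}$. Lemma \ref{lem.cs}\,(a) and \eqref{scal} show that $\widetilde u$ exists for a further time of order $\lambda$, during which $|x|^\sigma\widetilde u^{p-1}\le C/\lambda$. Since $T-t_\lambda=o(\lambda)$, it exists up to time $T$. By comparison $\widetilde u\ge\max\{u,w_\lambda\}$, and so $\widetilde u(z,T)\to\infty$.

It remains to estimate $\widetilde u$ on $D$. By (F2),
$$
\|\widetilde u(t)-w_\lambda(t)\|_1\le e^{CL\lambda^\beta}\sup_{[0,T]}\|u\|_1,\qquad0\le t\le T.
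$$
Hence the mass of $\widetilde u(t)$ in $D+B_{2d}$ is bounded independently of $\lambda$ and $t$. By Lemma \ref{lem.harnack}\,(a), applied at a fixed scale, $\widetilde u$ is uniformly bounded in $(D+B_d)\times[T/4,T]$. By (F1), it has a modulus of continuity in $D\times[T/2,T]$ independent of $\lambda$. Since $\widetilde u=u$ in $D\times[0,t_\lambda]$ and $t_\lambda\to T$, we conclude that $\widetilde u\to u$ uniformly in $D\times[0,T]$. We take $\lambda$ small and $t_1=t_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}\,(b)]
Let $D_n\subset\Omega$ be an increasing sequence of compact convex sets whose interiors cover $\Omega$. If $\Omega\ne\R^N$, take points $z_n\notin\Omega$ such that every point of $\R^N\setminus\Omega$ is the limit of a subsequence. If $\Omega=\R^N$, take any $z_n\notin D_n$.

Start from $u_1=0$ and $t_0=0$. Given $u_n$, apply Lemma \ref{lem.glue} with $D_n$, $z_n$, a large radius $S_n\ge n$, and $\e_n\le\min\{2^{-n},T-t_{n-1}\}$. We obtain a time $t_n$, a function $w_n$ and a solution $u_{n+1}\ge u_n$. The times $t_n$ increase to $T$. Let $u=\lim u_n$. By (i),
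$$
u=u_n+\sum_{j\ge n}w_j\qquad\text{in }\R^N\times[0,t_n].
$$
The terms have disjoint supports, and $u=u_j$ in $B_{S_j}\times[0,t_n]$ for $j\ge n$. Hence $u$ is a continuous solution in $\R^N\times[0,T)$. The last estimate in \eqref{W1} gives \eqref{class}.

By (ii), $u\le u_n+1$ in $D_n\times[0,T)$, so that $\Omega\subset\Omega(u)$. Also by (ii), there are times $t_n'\in(t_n,T)$ with $u(z_n,t_n')\ge u_{n+1}(z_n,t_n')>2^n$. Thus $T$ is the blow up time, and every point of $\R^N\setminus\Omega$ is a blow up point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdB} D. Andreucci and E. DiBenedetto, \emph{On the Cauchy problem and initial traces for a class of evolution equations with strongly nonlinear sources}, Ann. Scuola Norm. Sup. Pisa, \textbf{18} (1991), 363--441.

\bibitem{AB} D. G. Aronson and Ph. B\'enilan, \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$}, C. R. Acad. Sci. Paris, \textbf{288} (1979), 103--105.

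\bibitem{AC} D. G. Aronson and L. A. Caffarelli, \emph{The initial trace of a solution of the porous medium equation}, Trans. Amer. Math. Soc., \textbf{280} (1983), 351--366.

\bibitem{BCP} Ph. B\'enilan, M. G. Crandall and M. Pierre, \emph{Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values}, Indiana Univ. Math. J., \textbf{33} (1984), 51--87.

\bibitem{Ca} L. A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math., \textbf{139} (1977), 155--184.

\bibitem{CVW} L. A. Caffarelli, J. L. V\'azquez and N. I. Wolanski, \emph{Lipschitz continuity of solutions and interfaces of the $N$-dimensional porous medium equation}, Indiana Univ. Math. J., \textbf{36} (1987), 373--401.

\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Harnack's inequality for degenerate and singular parabolic equations}, Springer, New York, 2012.

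\bibitem{FIS} R. Ferreira, R. G. Iagar and A. S\'anchez, \emph{Blow-up rates and sets for a quasilinear diffusion equation with weighted source}, arXiv:2604.05101 (2026).

\bibitem{GU} Y. Giga and N. Umeda, \emph{On blow-up at space infinity for semilinear heat equations}, J. Math. Anal. Appl., \textbf{316} (2006), 538--555.

\bibitem{GH} B. H. Gilding and M. A. Herrero, \emph{Localization and blow-up of thermal waves in nonlinear heat conduction with peaking}, Math. Ann., \textbf{282} (1988), 223--242.

\bibitem{ILS1} R. G. Iagar, M. Latorre and A. S\'anchez, \emph{Blow-up patterns for a reaction-diffusion equation with weighted reaction in general dimension}, Adv. Differential Equations, \textbf{29} (2024), 515--574.

\bibitem{ILS2} R. G. Iagar, M. Latorre and A. S\'anchez, \emph{Optimal existence, uniqueness and blow-up for a quasilinear diffusion equation with spatially inhomogeneous reaction}, J. Math. Anal. Appl., \textbf{533} (2024); arXiv:2310.11224.

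\bibitem{IS} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a quasilinear reaction-diffusion equation with weighted reaction}, J. Differential Equations, \textbf{272} (2021), 560--605; arXiv:1811.10330.

\bibitem{KKV} C. Kienzler, H. Koch and J. L. V\'azquez, \emph{Flatness implies smoothness for solutions of the porous medium equation}, Calc. Var. Partial Differential Equations, \textbf{57} (2018); arXiv:1609.09048.

\bibitem{La} A. A. Lacey, \emph{The form of blow-up for nonlinear parabolic equations}, Proc. Roy. Soc. Edinburgh Sect. A, \textbf{98} (1984), 183--202.

\bibitem{LS} A. P. A. Ling and M. Shimoj\=o, \emph{Total blow-up of a quasilinear heat equation with slow-diffusion for non-decaying initial data}, Math. Bohem., \textbf{144} (2019), 287--297.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations}, Indiana Univ. Math. J., \textbf{56} (2007), 879--908.

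\bibitem{RR} J. C. Robinson and A. Rodr\'iguez-Bernal, \emph{Optimal existence classes and nonlinear-like dynamics in the linear heat equation in $\R^d$}, Adv. Math., \textbf{334} (2018), 488--543.

\bibitem{S4} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov and A. P. Mikhailov, \emph{Blow-up in quasilinear parabolic equations}, de Gruyter, Berlin, 1995.

\bibitem{Va} J. L. V\'azquez, \emph{The porous medium equation. Mathematical theory}, Oxford University Press, Oxford, 2007.

\end{thebibliography}
\end{document}
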